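\documentclass[11pt]{article}
\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\LocColl}{\textnormal{LocColl}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\LPA}{\mathscr{L}_{\PA}}
\newcommand{\Sent}{\textnormal{Sent}}
\newcommand{\dpt}{\textnormal{dp}}
\newcommand{\tree}{\textnormal{tree}}
\newcommand{\col}{\textnormal{col}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}

\title{Collection for compositional truth and colourings of formulae}
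\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Łełyk and Wcisło that compositional
truth with local collection is conservative over Peano Arithmetic. The proof
covers the full collection scheme as well, and so it also yields a later
theorem of Wcisło. It consists of a parity argument, one application of
compactness, and the MacDowell--Specker theorem.

We also obtain $\kappa$-like models of compositional truth for every
uncountable cardinal $\kappa$.
\end{abstract}

\section{Introduction}

An axiomatic theory of truth is obtained from a base theory, here Peano
Arithmetic ($\PA$), by adding a predicate $T$ together with axioms which make
it behave like the set of true sentences. In the theory $\CT^-$, these axioms
are Tarski's clauses for arithmetical sentences, and induction is assumed only
for formulae without $T$. Kotlarski, Krajewski, and Lachlan \cite{kkl} proved
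that $\CT^-$ is conservative over $\PA$. Conservativity is lost as soon as $T$
is allowed in $\Delta_0$-induction \cite{bounded}.

Kaye \cite{kaye-slides} asked what happens if $T$ is allowed in the collection
scheme instead. He suggested looking for $\omega_1$-like models of $\CT^-$,
since these satisfy collection automatically. Such models are normally built
by iterating end-extensions, and here lies the difficulty: an end-extension
contains new formulae, to which the truth predicate has to be extended. Smith
\cite{smith} showed that this is sometimes impossible.

Łełyk and Wcisło \cite{lw} proved conservativity for \df{local collection},
that is, collection for each restriction of $T$ to sentences of bounded depth.
Their argument uses a refinement of the Enayat--Visser chain construction
\cite{ev}, a theory of syntactic templates, Keisler's end-extension theorem,
and repeated appeals to resplendence. Wcisło \cite{wcislo} then settled the
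case of full collection. He showed that countable models of $\CT^-$ with
internal induction and a strong regularity property have end-extensions of the
same kind. To this end, he first stretches the truth predicate to a partial one
in a larger model, and then completes it by a copying technique due to
Pakhomov. Enayat \cite{enayat} has since proved conservativity of collection
for truth over set theory.

In this paper, we prove the two arithmetical conservativity theorems without
ever extending a truth predicate. We assign to each formula a \emph{colour},
taken from a set which does not depend on the model. The colour of a formula
determines the colours of its direct subformulae, and the resulting graph on
colours has no cycles. By compactness, we can then solve Tarski's equations
with one inductive predicate for each colour. An end-extension adds formulae,
but it adds no colours. So we may pass to a $\kappa$-like model first and
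define truth afterwards, by evaluating each sentence with the predicate of its
own colour. We use no recursive saturation, resplendence, or templates, and we
do not assume that $\CT^-$ is conservative.

Several ingredients are borrowed. Solving finitely many compositional
conditions by definable sets is the basic step of Enayat and Visser \cite{ev},
and Schmerl \cite{schmerl} explained that step in terms of acyclic digraphs.
Carrying a family of auxiliary predicates to an $\omega_1$-like model, and
reading off truth there, is done in \cite{lw}, where the predicates are indexed
by the formulae of the original model. Pakhomov's copying, as used in
\cite{wcislo}, is a precedent for evaluating a formula by means of a proxy.
Our parity argument is adapted from the usual proof of Ehrenfeucht's lemma
\cite{ehrenfeucht}, by which an element of a model of $\PA$ has a different
type from every other element definable from it. What we add is the indexing of
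the predicates by colours.

\section{Preliminaries}

\subsection{Arithmetic and coding}

The language of $\PA$ is $\LPA=\{0,S,+,\times\}$, and the primitive logical
symbols are $=,\neg,\vee,\exists$. We fix a usual coding of syntax, finite
sequences, and finite sets in $\PA$ (see \cite{kaye}), and identify objects
with their codes. The formulae, sentences, and terms \emph{of a model} $M$ are
those in the sense of $M$, so they may be nonstandard. We write $\Sent(M)$ for
the set of sentences of $M$, $\num{x}$ for the numeral of $x$, $\val{t}$ for
the value of a closed term $t$, and $\dpt(\phi)$ for the depth to which
connectives and quantifiers are nested in $\phi$. The result of substituting
$t$ for the free occurrences of $v$ in $\phi$ is $\phi[t/v]$, and
$\phi(\bar s)$ is the result of substituting a coded sequence of closed terms
for the free variables of $\phi$.

In a language extending $\LPA$, the \df{collection scheme} $\Coll$ consists of
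the universal closures of
\[
\forall x<a\,\exists y\ \theta(x,y)\ \rightarrow\
\exists b\,\forall x<a\,\exists y<b\ \theta(x,y),
\]
where $\theta$ is any formula of that language, possibly with parameters.

\subsection{Models of arithmetic}

Call an expansion of a model of $\PA$ \df{inductive} if it satisfies induction
for all formulae of its language. An extension $N$ of $M$ is an
\df{end-extension} if all elements of $N\setminus M$ lie above all elements of
$M$. A model is \df{$\kappa$-like} if it has cardinality $\kappa$ and each of
its proper initial segments has smaller cardinality.

Apart from basic model theory and coding, our main proof relies only on the
following classical result \cite{ms}; see \cite[Theorem 2.2.8]{ks}. The model
in it may be of any cardinality.

\begin{theorem}[MacDowell--Specker]\label{th_ms}
Every inductive model in a countable language has a proper elementary
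end-extension of the same cardinality.
\end{theorem}

\begin{cor}\label{cor_kappa}
If $M$ is an inductive model in a countable language and $\kappa>|M|$, then $M$
has a $\kappa$-like elementary end-extension.
\end{cor}

\begin{proof}
Starting from $M$, form a chain $(M_\alpha)_{\alpha<\kappa}$ by applying
Theorem \ref{th_ms} at successors and taking unions at limits. Then
$|M_\alpha|\leq|M|+|\alpha|<\kappa$. The union of the chain has cardinality
$\kappa$, and each of its proper initial segments is contained in some
$M_\alpha$.
\end{proof}

\subsection{Truth}

Let $M\models\PA$. A set $X\subseteq\Sent(M)$ is \df{regular} if
\[
\phi(\bar s)\in X\iff\phi(\bar t)\in X
\]
for every formula $\phi$ of $M$ and all coded sequences $\bar s,\bar t$ of
closed terms with termwise equal values. This is a first-order property of
$(M,X)$.

\begin{definition}\label{def_ct}
The theory $\CT^-$ consists of $\PA$ and the following axioms, in which $s,t$
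range over closed terms and the arguments of $T$ in 3--5 range over sentences.
\begin{enumerate}
\item $T$ holds only of arithmetical sentences.
\item $T(s=t)\equiv\val{s}=\val{t}$.
\item $T\neg\psi\equiv\neg T\psi$.
\item $T(\psi\vee\eta)\equiv T\psi\vee T\eta$.
\item $T\exists v\psi\equiv\exists x\ T\psi[\num{x}/v]$.
\item $T$ is regular.
\end{enumerate}
\end{definition}

This is the version of $\CT^-$ used in \cite{lw}. The axiom of \df{internal
induction}, $\INT$, says that for each formula $\phi$ with no free variable
other than $v$, if the set $\{x\mid T\phi[\num{x}/v]\}$ contains $0$ and is
closed under successor, then it contains every number.

\section{The main result}

Write $T_c(x)$ for $T(x)\wedge\dpt(x)\leq c$. The scheme of \df{local
collection}, $\LocColl$, is obtained from the instances of $\Coll$ in the
language $\LPA\cup\{T\}$ by replacing $T$ with $T_c$ and quantifying
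universally over $c$. Each resulting sentence is itself an instance of $\Coll$,
with $c$ as one more parameter. Hence it is enough to prove the second claim of
the following theorem. The first claim is the main result of \cite{lw}, and the
second comes from \cite{wcislo}.

\begin{theorem}\label{th_main}
$\CT^-+\LocColl$ is conservative over $\PA$. In fact, so is
$\CT^-+\Coll+\INT$.
\end{theorem}

As in both of those papers, collection will come from a familiar counting
argument.

\begin{proposition}\label{prop_coll}
If $\kappa$ is a regular cardinal, then every expansion of a $\kappa$-like
model of $\PA$ satisfies $\Coll$.
\end{proposition}

\begin{proof}
Choose a witness $y$ for each $x<a$. There are fewer than $\kappa$ chosen
witnesses, each with fewer than $\kappa$ predecessors. By regularity, they are
not cofinal in the model.
\end{proof}

We now introduce the colours. Let $W$ be the set of \emph{standard} finite
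words over $\{0,1\}$, including the empty word $\varepsilon$. Concatenation is
written as juxtaposition, and $w^k$ is $w$ repeated $k$ times.

\begin{definition}
A \df{colour} is a subset of $W\times W$. The \df{shift} of a colour $p$ by a
word $z\in W$ is the colour
\[
p_z=\{(u,w)\mid(zu,w)\in p\}.
\]
We call $p$ \df{aperiodic} if $p_z\neq p$ for every nonempty $z\in W$.
\end{definition}

Note that $(p_y)_z=p_{yz}$. To colour a formula, we look at the set of
positions in its syntactic tree. This is a finite set of binary words, defined
in $\PA$ by recursion:
\begin{align*}
\tree(s=t)&=\{\varepsilon\},\\
\tree(\neg\psi)=\tree(\exists v\psi)
  &=\{\varepsilon\}\cup\{0x\mid x\in\tree(\psi)\},\\
\tree(\psi\vee\eta)
  &=\{\varepsilon\}\cup\{0x\mid x\in\tree(\psi)\}\cup\{1x\mid x\in\tree(\eta)\}.
\end{align*}

\begin{definition}
Let $\phi$ be a formula of a model $N\models\PA$. The \df{colour of $\phi$},
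denoted $\col(\phi)$, is the set of all $(u,w)\in W\times W$ such that
\[
N\models\text{``$\tree(\phi)$ has an odd number of elements of the form $uw^k$.''}
\]
\end{definition}

The words $u,w$ are standard, but the exponent $k$ ranges over $N$, and the
counting is done in $N$.

\begin{example}
Let $\phi$ be $0=0$ preceded by $n$ negations, where $n\in N$ may be
nonstandard. Then $\tree(\phi)=\{0^k\mid k\leq n\}$, so
$(\varepsilon,0)\in\col(\phi)$ iff $n$ is even. In particular, removing one
negation changes the colour.
\end{example}

\begin{lemma}\label{lem_colours}
Let $\phi$ be a formula of $N\models\PA$ and let $p=\col(\phi)$.
\begin{enumerate}
\item[(a)] Substituting terms for free variables of $\phi$ does not change its
colour.
\item[(b)] If $\phi$ is $\neg\psi$ or $\exists v\psi$, then $\col(\psi)=p_0$.
If $\phi$ is $\psi\vee\eta$, then $\col(\psi)=p_0$ and $\col(\eta)=p_1$.
\item[(c)] The colour $p$ is aperiodic.
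\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction in $N$, substitution does not change the tree.

(b) The definable map $x\mapsto 0x$ is a bijection from the elements of
$\tree(\psi)$ of the form $uw^k$ onto the elements of $\tree(\phi)$ of the form
$0uw^k$. Thus $(u,w)\in\col(\psi)$ iff $(0u,w)\in p$. For $\eta$, use
$x\mapsto 1x$.

(c) Let $z\in W$ be nonempty. The elements of $\tree(\phi)$ of the form $z^k$
are those of the form $zz^k$ together with one more, namely $\varepsilon$.
Hence exactly one of the pairs $(\varepsilon,z)$ and $(z,z)$ is in $p$. But
$(z,z)\in p$ iff $(\varepsilon,z)\in p_z$. So $p$ and $p_z$ disagree on
$(\varepsilon,z)$.
\end{proof}

Next, we give a name to a single step of Tarski's recursion.

\begin{definition}
For subsets $X,Y$ of a model $M\models\PA$, let $\Gamma(X,Y)$ be the set of
sentences of $M$ of the following forms:
\begin{itemize}
\item $s=t$, where $\val{s}=\val{t}$;
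\item $\neg\psi$, where $\psi\notin X$;
\item $\psi\vee\eta$, where $\psi\in X$ or $\eta\in Y$;
\item $\exists v\psi$, where $\psi[\num{x}/v]\in X$ for some $x\in M$.
\end{itemize}
\end{definition}

The set $\Gamma(X,Y)$ is first-order definable in $(M,X,Y)$, by a formula
independent of the model. Moreover, \emph{if $X$ and $Y$ are regular, then so
is $\Gamma(X,Y)$.} To see this, compare two sentences $\phi(\bar s)$ and
$\phi(\bar t)$, where $\bar s,\bar t$ have equal values. If $\phi$ is atomic,
then the corresponding sides of the two equations have equal values. If $\phi$
is a negation or a disjunction, apply the regularity of $X$ and $Y$ to its
direct subformulae. If $\phi=\exists v\psi$, then for each $x$ the
$\num{x}$-instances of the two sentences arise from $\psi$ by substituting
terms with equal values, so $X$ contains both or neither.

For a binary relation $R$, write $R[a]=\{x\mid R(a,x)\}$. The following lemma
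provides a predicate for each colour.

\begin{lemma}\label{lem_compactness}
For every $M\models\PA$, there are an elementary extension $M'\succeq M$, a
binary relation $R$ on $M'$, and elements $c_p\in M'$, one for each colour $p$,
such that:
\begin{enumerate}
\item[(i)] $(M',R)$ is inductive;
\item[(ii)] $R[a]$ is a regular set of sentences for every $a\in M'$;
\item[(iii)] $R[c_p]=\Gamma\bigl(R[c_{p_0}],R[c_{p_1}]\bigr)$ for every
aperiodic $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat $R$ as a new predicate and the $c_p$ as new constants. Then (i) is a
scheme, (ii) is a sentence, and (iii) is one sentence for each aperiodic $p$.
By compactness, applied to these and the elementary diagram of $M$, it suffices
to expand $M$ itself so that (i) and (ii) hold, and (iii) holds for all $p$ in
a given finite set $F$ of aperiodic colours.

Let $G=F\cup\{p_0\mid p\in F\}\cup\{p_1\mid p\in F\}$, and draw arrows from
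each $p\in F$ to $p_0$ and to $p_1$. A directed cycle would give $p_z=p$ for
some $p\in F$ and some nonempty $z$, contrary to aperiodicity. So $G$ is a
finite acyclic graph, and we can define sets $A_p\subseteq M$ by recursion on
it:
\[
A_p=\emptyset\quad\text{for }p\in G\setminus F,\qquad
A_p=\Gamma(A_{p_0},A_{p_1})\quad\text{for }p\in F.
\]
Each $A_p$ is obtained from $\emptyset$ by finitely many applications of
$\Gamma$, so it is regular and definable in $M$. Interpret the constants $c_p$
for $p\in G$ as distinct standard numbers, interpret the others arbitrarily,
and put
\[
R=\bigcup_{p\in G}\{c_p\}\times A_p.
\]
Then $R$ is definable in $M$, which gives (i). Every $R[a]$ is either empty or
one of the $A_p$, which gives (ii). Finally, (iii) holds for $p\in F$ by
construction.
\end{proof}

It remains to put the two lemmata together.

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $M\models\PA$ be arbitrary. We find $N\succeq M$ and $T\subseteq N$ with
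$(N,T)\models\CT^-+\Coll+\INT$. By the completeness theorem, this implies
conservativity.

Take $M'$, $R$, and the elements $c_p$ from Lemma \ref{lem_compactness}, and
let $\kappa=|M'|^+$. The structure $(M',R)$ is inductive, and its language is
finite, since we do not include the $c_p$ in it. By Corollary \ref{cor_kappa},
it has a $\kappa$-like elementary extension, which we denote by $(N,R)$.
Conditions (i)--(iii) are first-order statements with parameters from $M'$, so
they hold in $(N,R)$. Write $X_p$ for the set $R[c_p]$ computed in $N$, and
define
\[
T=\{\phi\in\Sent(N)\mid\phi\in X_{\col(\phi)}\}.
\]

Axiom 1 of Definition \ref{def_ct} is immediate. For axioms 2--5, let
$\phi\in\Sent(N)$ and $p=\col(\phi)$. By Lemma \ref{lem_colours}(c), $p$ is
aperiodic, so (iii) yields
\[
\phi\in T\iff\phi\in\Gamma(X_{p_0},X_{p_1}).
\]
We unfold the right-hand side, using parts (a) and (b) of Lemma
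\ref{lem_colours}.
\begin{itemize}
\item If $\phi$ is $s=t$, it says that $\val{s}=\val{t}$.
\item If $\phi$ is $\neg\psi$, it says that $\psi\notin X_{p_0}$. Since
$\col(\psi)=p_0$, this means $\psi\notin T$.
\item If $\phi$ is $\psi\vee\eta$, it says that $\psi\in X_{p_0}$ or
$\eta\in X_{p_1}$. Since $\col(\psi)=p_0$ and $\col(\eta)=p_1$, this means
$\psi\in T$ or $\eta\in T$.
\item If $\phi$ is $\exists v\psi$, it says that $\psi[\num{x}/v]\in X_{p_0}$
for some $x\in N$. All these instances have colour $p_0$, so this means
$\psi[\num{x}/v]\in T$ for some $x\in N$.
\end{itemize}

By Lemma \ref{lem_colours}(a), $T$ agrees with the single set $X_{\col(\phi)}$
on all sentences obtained from a given formula $\phi$ by substitution. Hence
axiom 6 follows from (ii). For the same reason, each set
$\{x\mid\phi[\num{x}/v]\in T\}$ is definable in $(N,R)$ with the parameters
$\phi$, $v$, and $c_{\col(\phi)}$, so $\INT$ follows from (i).

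Finally, $\kappa$ is a successor cardinal, so $(N,T)\models\Coll$ by
Proposition \ref{prop_coll}.
\end{proof}

\section{$\kappa$-like models of $\CT^-$}

The construction in \cite{wcislo} produces $\omega_1$-like models of $\CT^-$.
It depends on countability, and the existence of $\kappa$-like models for other
$\kappa$ is left open there. The proof above works as soon as $\kappa>|M'|$. To
reach every uncountable $\kappa$, we discard the colours which will never be
used.

\begin{theorem}\label{th_all_kappa}
If $M\models\PA$ and $\kappa>|M|$, then $M$ has a $\kappa$-like elementary
extension which expands to a model of $\CT^-+\INT$.
\end{theorem}

\begin{proof}
We may assume that $M$ is nonstandard. Take $M'$, $R$, and the $c_p$ from Lemma
\ref{lem_compactness}. Each $e\in M'$, read as the code of a finite set,
determines a colour
\[
q(e)=\{(u,w)\in W\times W\mid M'\models\langle u,w\rangle\in e\}.
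\]
By the L\"owenheim--Skolem theorem, there is $(K,R)\preceq(M',R)$ such that
$M\subseteq K$, $|K|=|M|$, and $K$ is closed under the function
$e\mapsto c_{q(e)}$. Let $(N,R)$ be a $\kappa$-like elementary end-extension of
$(K,R)$.

Suppose that $p$ is the colour of a formula of $N$, or a shift of such a
colour. Then $p=D\cap(W\times W)$ for some set $D$ definable in $N$ with
parameters. Fix a nonstandard $a\in K$. The part of $D$ below $a$ has a code
$e<2^a$, and $e\in K$ because $N$ is an end-extension of $K$. Thus $p=q(e)$,
and so $c_p\in K$.

Consequently, whenever $p$ is the colour of a formula of $N$, the elements
$c_p,c_{p_0},c_{p_1}$ lie in $K$, and by elementarity equation (iii) for $p$
holds in $(N,R)$. Conditions (i) and (ii) hold there too. Nothing more was used
to define $T$ and verify $\CT^-+\INT$ in the proof of Theorem \ref{th_main}.
\end{proof}

The question in \cite{wcislo} is phrased with $N$ an elementary
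\emph{end}-extension of an arbitrary countable $M$. This additional demand
cannot always be met. Let $M$ be a nonstandard model in which every element is
definable without parameters, and let $a\in M$ be nonstandard. By a theorem of
Lachlan \cite{lachlan}, the arithmetical part of a nonstandard model of $\CT^-$
is recursively saturated. So any $N\succeq M$ which expands to a model of
$\CT^-$ has an undefinable element below $a$, and this element is not in $M$.

\begin{thebibliography}{99}

\bibitem{ehrenfeucht}
Andrzej Ehrenfeucht.
\newblock Discernible elements in models for Peano arithmetic.
\newblock {\em The Journal of Symbolic Logic}, 38(2):291--292, 1973.

\bibitem{enayat}
Ali Enayat.
\newblock Tarskian truth theories over set theory.
\newblock arXiv:2604.03825, 2026.

\bibitem{ev}
Ali Enayat and Albert Visser.
\newblock New constructions of satisfaction classes.
\newblock In T.~Achourioti, H.~Galinon, J.~Mart\'inez Fern\'andez, and
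K.~Fujimoto, editors, {\em Unifying the Philosophy of Truth}. Springer, 2015.

\bibitem{kaye}
Richard Kaye.
\newblock {\em Models of Peano Arithmetic}.
\newblock Clarendon Press, Oxford, 1991.

\bibitem{kaye-slides}
Richard Kaye and Alexander Jones.
\newblock Truth and collection in nonstandard models of $\PA$.
\newblock Talk at the Midlands Logic Seminar, as reported in \cite{lw}.

\bibitem{ks}
Roman Kossak and James H. Schmerl.
\newblock {\em The Structure of Models of Peano Arithmetic}.
\newblock Oxford University Press, 2006.

\bibitem{kkl}
Henryk Kotlarski, Stanisław Krajewski, and Alistair H. Lachlan.
\newblock Construction of satisfaction classes for nonstandard models.
\newblock {\em Canadian Mathematical Bulletin}, 24:283--293, 1981.

\bibitem{lachlan}
Alistair H. Lachlan.
\newblock Full satisfaction classes and recursive saturation.
\newblock {\em Canadian Mathematical Bulletin}, 24:295--297, 1981.

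\bibitem{bounded}
Mateusz Łełyk and Bartosz Wcisło.
\newblock Notes on bounded induction for the compositional truth predicate.
\newblock {\em The Review of Symbolic Logic}, 10:455--480, 2017.

\bibitem{lw}
Mateusz Łełyk and Bartosz Wcisło.
\newblock Local collection and end-extensions of models of compositional truth.
\newblock {\em Annals of Pure and Applied Logic}, 172(6):102941, 2021.
arXiv:2006.11124.

\bibitem{ms}
Robert MacDowell and Ernst Specker.
\newblock Modelle der Arithmetik.
\newblock In {\em Infinitistic Methods}, pages 257--263. Pergamon Press and
PWN, 1961.

\bibitem{schmerl}
James H. Schmerl.
\newblock Kernels, truth and satisfaction.
\newblock arXiv:1807.11832, 2018.

\bibitem{smith}
Stuart T. Smith.
\newblock Nonstandard definability.
\newblock {\em Annals of Pure and Applied Logic}, 42(1):21--43, 1989.

\bibitem{wcislo}
Bartosz Wcisło.
\newblock Truth and collection.
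\newblock arXiv:2403.19367, 2024.

\end{thebibliography}
\end{document}
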